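\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact unitary evolutions in dissipatively coupled systems at finite damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dissipative coupling can imitate a coherent interaction, but the known schemes accumulate an error proportional to $t/\gamma$, where $\gamma$ is the damping rate. We show that the strong damping limit is not needed. One jump operator, together with a constant drive on an auxiliary qubit, generates any prescribed Hamiltonian exactly on a decoherence free subspace. The error on the target system then stays of order $1/\gamma^2$ for all times. Over all auxiliary systems, drives and modulations, we prove that the smallest possible error is $\Delta^2/2\gamma^2$ to leading order, where $\Delta$ is the spectral width of the Hamiltonian. Without drive or modulation, no auxiliary system improves on the $t/\gamma$ law. Furthermore, modulated dissipation alone implements every gate without error in a time $2\pi/\gamma$, and we determine the minimal time for each gate. The exact evolution persists when the reservoir is a lossy mode of finite linewidth.
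\end{abstract}

\maketitle

\section{Introduction}

Quantum information processing needs accurate unitary operations, and engineered reservoirs offer one way to obtain them. A computation can be encoded in a steady state \cite{VWC}, and a single gate can be completed by a relaxation process, with an error that decays exponentially in time \cite{WWC}. Strong dissipation can also confine a system to a decoherence free subspace. Gates on this subspace are produced by a weak Hamiltonian \cite{Beige,Zanardi} or by moving the subspace slowly \cite{Carollo,Oreshkov}, and they become exact in a limit of separated time scales.

Arenz and Metelmann \cite{AM} showed that the coupling of two systems $S_1$ and $S_2$ through the Lindblad operator $L=\sqrt\gamma\,(A_1-i\frac{\eta}{\gamma}B_2)$ acts on $S_2$ like the Hamiltonian $\eta A_1B_2$ when $\gamma\to\infty$. For finite $\gamma$ they bounded the fidelity error by $t\eta^2\Vert B\Vert^2/\gamma$. More recently, Shang and Stilck Fran\c{c}a \cite{SF} studied purely dissipative generators that follow a Hamiltonian evolution throughout an interval $[0,T]$ with error $\epsilon$. They found that a total dissipation $\gamma T=O(\Delta^2T^2/\epsilon)$ suffices, where $\Delta$ is the spectral width of the Hamiltonian. They also proved that this scaling is optimal for constant jump operators acting on a qubit. In both works the error grows like $t/\gamma$.

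In this work we show that this growth disappears once $S_1$ is driven, or once the dissipation is modulated, while the coupling to $S_2$ remains purely dissipative. For every Hamiltonian $H$ on $S_2$ and every $\gamma\geq2\Delta$ we construct a constant jump operator with $L^\dagger L\leq\gamma$ and a constant drive on a qubit $S_1$. The reduced evolution $\mathcal E_t$ of $S_2$ obeys
\begin{align}
\label{eq:main}
\big\Vert\mathcal E_t-e^{-iHt}(\cdot)e^{iHt}\big\Vert_\diamond\leq\frac{16\Delta^2}{\gamma^2}\qquad\text{for all }t\geq0 .
\end{align}
We prove that this order is optimal and find the optimal constant. The total dissipation needed for a small error $\epsilon$ is $\Delta T/\sqrt{2\epsilon}$, a quadratic improvement over Refs.~\cite{AM,SF}. We also prove that an undriven auxiliary system of any size leaves it at $\Delta^2T^2/2\epsilon$. Finally, individual gates can be implemented with no error at all, and we obtain the minimal time for every gate in closed form.

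Our constructions build on known mechanisms. Karasik et al.\ \cite{Karasik} observed that a jump operator with a nonzero eigenvalue can cancel a Hamiltonian that would otherwise destroy a decoherence free subspace. Wu et al.\ \cite{Wu1,Wu2} extended this criterion to moving subspaces, which they steer with a control Hamiltonian. The subspaces below are particular solutions of these criteria, and the exact gates are nonadiabatic holonomies \cite{Sjoqvist}. The contributions here are the solutions that need no Hamiltonian on $S_2$, their time independent error bounds, and the matching lower bounds.

\section{Dissipatively coupled systems at finite damping}

We consider finite dimensional systems $S_1$ and $S_2$ governed by
\begin{align}
\label{eq:master}
\dot\rho=-i[H_1(t),\rho]+\sum_k\mathcal D[L_k(t)](\rho),\qquad
G(t)\equiv\sum_kL_k^\dagger(t)L_k(t)\leq\gamma ,
\end{align}
where $\mathcal D[L](\rho)=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and all operators are piecewise continuous in time. The Hamiltonian $H_1$ acts on $S_1$ only. A \emph{process} consists of a choice of $S_1$, of its initial state $\rho_1$, and of $H_1$ and the $L_k$. It defines the channel $\mathcal E_t$ that maps $\rho_2$ to $\tr_1\rho(t)$, where $\rho(0)=\rho_1\otimes\rho_2$.

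Passing to the frame rotating with $H_1$ changes neither $\gamma$ nor $\mathcal E_t$. A drive on $S_1$ is therefore a special case of a modulation of the $L_k$ with no Hamiltonian at all. We call a process \emph{undriven} if $H_1=0$ and the $L_k$ are constant.

The target is $\mathcal U_t=e^{-iHt}(\cdot)e^{iHt}$. We denote by $\Delta>0$ the difference between the extreme eigenvalues of $H$, and shift $H$ so that $\Vert H\Vert=\Delta/2$. The error is measured in diamond norm,
\begin{align}
\epsilon(t)=\Vert\mathcal E_t-\mathcal U_t\Vert_\diamond ,
\end{align}
and the fidelity error for any pure input is at most $\epsilon(t)/2$. If $S_1$ is in an eigenstate of $A$ with eigenvalue one, the process of Ref.~\cite{AM} has the generator $-i[H,\cdot]+\gamma^{-1}\mathcal D[H]$ with $H=\eta B$. Its error is about $t\Delta^2/2\gamma$.

We will use one simple estimate twice. If a channel $\mathcal E$ has a Kraus operator $K$ and $U$ is unitary, then
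\begin{align}
\label{eq:kraus}
\Vert\mathcal E-U(\cdot)U^\dagger\Vert_\diamond\leq4\Vert K-U\Vert .
\end{align}
Indeed, $K(\cdot)K^\dagger$ is within $2\Vert K-U\Vert$ of $U(\cdot)U^\dagger$. The rest of $\mathcal E$ is completely positive, with norm $\Vert1-K^\dagger K\Vert\leq2\Vert K-U\Vert$.

We now derive Eq.~\eqref{eq:main}. Let $S_1$ be a qubit with $\sigma_z\ket0=\ket0$, let $\gamma\geq2\Delta$, and define
\begin{align}
\Theta=\arcsin(4H/\gamma),\qquad C=\cos\Theta,\qquad R=e^{-i\sigma_y\otimes\Theta/2},\qquad c=\sqrt{\gamma/2}.
\end{align}
The process is
\begin{align}
\label{eq:process}
H_1=\frac\gamma4\sigma_x,\qquad
L=c\,R\big(\ket0\bra0+i\ket0\bra1\otimes C\big)R^\dagger .
\end{align}
It is admissible because $\Vert L\Vert^2=c^2\Vert1+C^2\Vert\leq\gamma$. Conjugation with $R$ gives
\begin{align}
R^\dagger H_1R=\sigma_z\otimes H+\frac\gamma4\sigma_x\otimes C,\qquad
R^\dagger LR=c+M,
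\end{align}
with $M=c\,(i\ket0\bra1\otimes C-\ket1\bra1)$. For any number $\beta$ and operator $M$ one has
\begin{align}
\label{eq:shift}
\mathcal D[\beta+M]=\mathcal D[M]-i\big[\tfrac i2(\beta^*M-\beta M^\dagger),\,\cdot\,\big].
\end{align}
Here $\frac{ic}{2}(M-M^\dagger)=-\frac\gamma4\sigma_x\otimes C$, which cancels the second term of $R^\dagger H_1R$. Hence $\rho'=R^\dagger\rho R$ satisfies, without approximation,
\begin{align}
\label{eq:dressed}
\dot\rho'=-i[\sigma_z\otimes H,\rho']+\mathcal D[M](\rho').
\end{align}
Since $M\ket0=0$, every state $R\ket0\ket\psi$ remains pure and evolves into $R\ket0e^{-iHt}\ket\psi$. For $\gamma>2\Delta$ this subspace is attractive. The adjoint generator maps $\ket1\bra1$ to $-\frac\gamma2\ket1\bra1\otimes C^2$, so the population outside the subspace decays at a rate of at least $\frac\gamma2(1-4\Delta^2/\gamma^2)$.

It remains to treat the uncorrelated initial state $\rho_1=\ket0\bra0$. The no-jump propagator of Eq.~\eqref{eq:dressed} is
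\begin{align}
N_t=\ket0\bra0\otimes e^{-iHt}+\ket1\bra1\otimes e^{iHt-\gamma(1+C^2)t/4}.
\end{align}
Therefore $\mathcal E_t$ has the Kraus operator
\begin{align}
K=\bra0RN_tR^\dagger\ket0=e^{-iHt}\Big[\cos^2\tfrac\Theta2+\sin^2\tfrac\Theta2\;e^{2iHt-\gamma(1+C^2)t/4}\Big].
\end{align}
It satisfies $\Vert K-e^{-iHt}\Vert\leq2\Vert\sin^2\frac\Theta2\Vert=\Vert1-C\Vert$, and Eq.~\eqref{eq:kraus} yields
\begin{align}
\epsilon(t)\leq4\Big(1-\sqrt{1-4\Delta^2/\gamma^2}\Big)\leq\frac{16\Delta^2}{\gamma^2}.
\end{align}
This proves Eq.~\eqref{eq:main}.

The construction applies in particular to $H=\eta A\otimes B$, with both coupled systems counted as part of $S_2$. One extra qubit then reproduces their joint coherent evolution, whereas the process of Ref.~\cite{AM} reproduces one marginal and dephases the other system.

\subsection{Exact gates and universal control}

With a modulated jump operator even the residual error in Eq.~\eqref{eq:main} can be removed at chosen times. Let $V(t)$ be a continuous, piecewise smooth family of isometries from $S_2$ into $S_1S_2$ with
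\begin{align}
\label{eq:horizontal}
V^\dagger\dot V=0,\qquad\Vert\dot V\Vert\leq\gamma/4 .
\end{align}
We set $H_1=0$ and choose
\begin{align}
\label{eq:transport}
L(t)=c\,V\Big(V-\frac4\gamma\dot V\Big)^\dagger .
\end{align}
Then $\Vert L\Vert^2=c^2\Vert1+16\dot V^\dagger\dot V/\gamma^2\Vert\leq\gamma$. Moreover $LV=cV$ and $L^\dagger LV=c^2V-2\dot V$, so that
\begin{align}
\mathcal D[L](V\rho_2V^\dagger)=\dot V\rho_2V^\dagger+V\rho_2\dot V^\dagger .
\end{align}
Thus $V(t)\rho_2V^\dagger(t)$ solves the master equation exactly.

The effect does not rely on a Hamiltonian hidden in the trace of $L$. If $S_1$ is a qubit, subtracting $c(1-VV^\dagger)$ from $L$ makes it traceless. This leaves $LV$ and $L^\dagger V$ unchanged, and the new operator obeys $L^\dagger L\leq2\gamma$.

Now let $U$ be any gate on $S_2$. Let $\theta$ be the length of the shortest arc of the unit circle that contains its eigenvalues, or $\theta=\pi$ if that arc is longer than $\pi$. We show in Appendix~\ref{app:gate} that a process with $\mathcal E_T=U(\cdot)U^\dagger$ exists if and only if
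\begin{align}
\label{eq:gatetime}
\gamma T\geq2\sqrt{\theta(2\pi-\theta)} .
\end{align}
A qubit and the single jump operator \eqref{eq:transport} attain this bound, and the qubit ends in a known pure state that is independent of the input. In particular, $T=2\pi/\gamma$ suffices for every gate in every dimension.

This has a direct consequence for control. Suppose that $S_2$ has control Hamiltonians which, together with a missing drift $B$, generate $\mathfrak{su}(d)$. Every element of $\mathrm{SU}(d)$ is then a finite product of exponentials of these generators \cite{DAlessandro}. Each factor $e^{-iBs}$ is available exactly, with a jump operator that acts on $S_2$ only through functions of $B$. The full controllability obtained in Ref.~\cite{AM} for $\gamma\to\infty$ therefore holds exactly for every $\gamma>0$ once the dissipation is modulated.

The square root in Eq.~\eqref{eq:gatetime} also lets us follow a time dependent target. Let $H(t)$ have spectral width at most $\Delta$, shifted so that $\Vert H(t)\Vert\leq\Delta/2$, and let $\mathcal U_t$ be its evolution. We divide time into intervals of length
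\begin{align}
\tau=8\pi\Delta/\gamma^2 .
\end{align}
During one interval a state vector travels at most $\Delta\tau/2$ on the unit sphere. The propagator of the interval thus has eigenphases in $[-\Delta\tau/2,\Delta\tau/2]$, and $\theta\leq\Delta\tau$. Since $2\sqrt{2\pi\Delta\tau}=\gamma\tau$, it can be implemented exactly within the interval, and the qubit can be reused.

At a time $s$ after the start of an interval, the channel applied since that start has the Kraus operator $K=V^\dagger(0)V(s)$. By Eq.~\eqref{eq:horizontal}, $\dot K=[V(0)-V(s)]^\dagger\dot V(s)$, so $\Vert K-1\Vert\leq(\gamma\tau)^2/32$. The target channel has meanwhile changed by at most $\Delta\tau$. With Eq.~\eqref{eq:kraus} we obtain, for every $\gamma>0$,
\begin{align}
\label{eq:strobo}
\epsilon(n\tau)=0\quad(n=0,1,2,\dots),\qquad
\epsilon(t)\leq8\pi(\pi+1)\frac{\Delta^2}{\gamma^2}\quad(t\geq0).
\end{align}
If control fields act on $S_2$ at the same time, we apply this construction to the drift in the frame rotating with the controls. The spectral width of the drift is unchanged, so Eq.~\eqref{eq:strobo} holds regardless of the strength and duration of the pulses.

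The jump operators above are as nonlocal as the target, but a local version follows. Let $H$ be a sum of $m$ layers, each consisting of terms with disjoint supports and spectral width at most $\Delta_0$. Give each term $h$ its own qubit and a jump operator of rate $\gamma$, and set $\tau=8\pi m^2\Delta_0/\gamma^2$. By Eq.~\eqref{eq:gatetime}, $e^{-ih\tau}$ takes a time at most $\tau/m$. At multiples of $\tau$ the evolution is then exactly a Trotter circuit with step $\tau$. Its error is $O(t/\gamma^2)$, compared with $O(t/\gamma)$ for the local scheme of Ref.~\cite{SF}.

\subsection{Timescales}

We next ask how much further the error can be reduced. For a constant $H$, let $\epsilon_*$ be the infimum of $\sup_{t\leq T}\epsilon(t)$ over all processes \eqref{eq:master}. This includes auxiliary systems of any finite dimension and arbitrarily strong drives. In Appendix~\ref{app:driven} we prove
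\begin{align}
\label{eq:optimal}
\frac{\Delta^2}{2\gamma^2}\Big(1-\frac{5\Delta^2}{\gamma^2}-\frac4{\gamma T}\Big)\leq\epsilon_*\leq\frac{\Delta^2}{2\gamma^2}.
\end{align}
Hence the qubit process \eqref{eq:process} is optimal up to a constant factor. The optimal constant is approached by a larger auxiliary system that records when the last jump occurred, so that each jump corrects the timing error left by the previous one.

Let $\epsilon_*^{\rm u}$ be the same infimum over undriven processes, again with $S_1$ of any dimension. In Appendix~\ref{app:undriven} we prove
\begin{align}
\label{eq:undriven}
\frac{T\Delta^2}{2\gamma}\Big(1-3\sqrt{\frac\Delta\gamma}-\frac{T\Delta^2}{\gamma}\Big)\leq\epsilon_*^{\rm u}\leq\frac{T\Delta^2}{2\gamma}.
\end{align}
This extends the lower bound of Ref.~\cite{SF} to every Hamiltonian and every auxiliary system, and it fixes the constant. It shows that the scheme of Ref.~\cite{AM} is asymptotically optimal among undriven processes, so a drive or a modulation is necessary for our improvement.

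For fixed $\Delta T$ and $\epsilon\to0$, the least total dissipation that keeps the error below $\epsilon$ on $[0,T]$ is therefore
\begin{align}
\gamma T=(1+o(1))\frac{\Delta T}{\sqrt{2\epsilon}}\quad\text{(driven)},\qquad
\gamma T=(1+o(1))\frac{\Delta^2T^2}{2\epsilon}\quad\text{(undriven)}.
\end{align}

\section{Realization with a lossy mode}

As in Ref.~\cite{AM}, the reservoir can be a mode $a$ with damping $\kappa\mathcal D[a]$. We couple it through
\begin{align}
H_{\rm SB}=\frac{\sqrt\kappa}{2}\big(a^\dagger L+aL^\dagger\big),
\end{align}
which produces $\mathcal D[L]$ when the mode is eliminated adiabatically. For the process \eqref{eq:process} this elimination is unnecessary.

Write $a=\beta+b$ with $\beta=-ic/\sqrt\kappa$. By Eq.~\eqref{eq:shift}, the damping becomes $\kappa\mathcal D[b]$ plus the Hamiltonian $-\frac12\sqrt\kappa\,c\,(b+b^\dagger)$. The coupling becomes
\begin{align}
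H_{\rm SB}=\frac{ic}2(L-L^\dagger)+\frac{\sqrt\kappa\,c}2(b+b^\dagger)+\frac{\sqrt\kappa}2\big[b^\dagger(L-c)+b(L-c)^\dagger\big].
\end{align}
The terms proportional to $b+b^\dagger$ cancel, and the first term is the one that led to Eq.~\eqref{eq:dressed}. After conjugation with $R$ we are left with
\begin{align}
\dot\rho'=-i\Big[\sigma_z\otimes H+\frac{\sqrt\kappa}2(b^\dagger M+bM^\dagger),\rho'\Big]+\kappa\mathcal D[b](\rho').
\end{align}
Both $b$ and $M$ annihilate $\ket\beta\ket0$, where $\ket\beta$ is the coherent state of the mode. Consequently $\ket\beta\otimes R\ket0e^{-iHt}\ket\psi$ is an exact solution for every $\kappa>0$. The field leaving the mode carries no information about $\ket\psi$.

For $H=\eta B$ with $B^2=1$ and $\gamma\geq4\eta$, the operator $C=\sqrt{1-16\eta^2/\gamma^2}$ is a number. The jump operator is then linear in $B$,
\begin{align}
L=\sqrt{\frac\gamma8}\,\big[1+C(\sigma_z-\sigma_y)+iC^2\sigma_x\big]+\eta\sqrt{\frac2\gamma}\,(\sigma_x-iC\sigma_z)\otimes B .
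\end{align}
This covers the two-spin interaction $B=\sigma_2^x\sigma_3^x$ considered in Ref.~\cite{AM}. The weak term now also acts on the auxiliary qubit, so it requires a mixing process of one order higher than there. We do not design a circuit for it, and we have not analyzed calibration errors.

\section{Conclusion}

A purely dissipative coupling at a finite rate can generate an exactly unitary evolution. One driven qubit turns the error $O(t/\gamma)$ of earlier schemes into an error $O(1/\gamma^2)$ that does not grow in time. We found the optimal error, including its leading constant, both with and without a drive. We also found the minimal time for implementing any gate exactly, which makes universal control possible at every damping rate. It remains open whether an auxiliary system of fixed dimension can reach the constant in Eq.~\eqref{eq:optimal}.

\appendix

\section{Derivation of the minimal gate time}
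\label{app:gate}

\emph{Preliminaries.} In all lower bounds we work in the frame where $H_1=0$. We take $\rho_1=\ket\nu\bra\nu$ to be pure, enlarging $S_1$ if necessary. The no-jump propagator is defined by $\partial_tN(t,s)=-\frac12G(t)N(t,s)$ and $N(s,s)=1$, and it is invertible. We call a curve of unit vectors $x$ \emph{horizontal} if $\langle x|\dot x\rangle=0$, and call $\Vert\dot x\Vert$ its speed. We need two facts.

(i) Let $\dot a=-\frac12Ga$ with $0\leq G\leq\gamma$ and $a\neq0$. Put $\hat a=a/\Vert a\Vert$ and $p=\bra{\hat a}G\ket{\hat a}/\gamma$. Then $\frac{d}{dt}\hat a=-\frac12(G-\gamma p)\hat a$. Since $G^2\leq\gamma G$, the curve $\hat a$ is horizontal with speed at most $\frac\gamma2\sqrt{p(1-p)}\leq\gamma/4$.

(ii) If two horizontal curves have speeds $v_a$ and $v_b$, their overlap $z$ obeys
\begin{align}
\label{eq:overlap}
|\dot z|\leq(v_a+v_b)\sqrt{1-|z|^2}.
\end{align}
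Indeed, the velocity of each vector overlaps only with the component of the other vector orthogonal to it, and this component has norm $\sqrt{1-|z|^2}$.

\emph{Sufficiency.} The case $\theta=0$ is trivial, so let $r=1-\theta/\pi<1$. Write $U=\sum_je^{i\varphi_j}\Pi_j$ with spectral projectors $\Pi_j$. If $r>0$, choose the global phase so that $|\varphi_j|\leq\theta/2$. For $\mu\in[-r,r]$ define $\lambda\in(0,\pi/2]$ by $\sqrt{1-\mu^2}\,\sin\lambda=\sqrt{1-r^2}$, and consider
\begin{align}
x(s)=e^{i\mu\lambda s}\Big[(\cos\lambda s-i\mu\sin\lambda s)\ket0+e^{i\chi}\sqrt{1-\mu^2}\,\sin\lambda s\,\ket1\Big],\qquad0\leq s\leq1 .
\end{align}
This curve equals $e^{i\lambda s(\mu-\vec n\cdot\vec\sigma)}\ket0$ for a unit vector $\vec n$ with $n_z=\mu$. It is therefore horizontal, with speed
\begin{align}
\lambda\sqrt{1-\mu^2}=\frac{\lambda}{\sin\lambda}\sqrt{1-r^2}\leq\frac\pi2\sqrt{1-r^2}=\frac12\sqrt{\theta(2\pi-\theta)} .
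\end{align}

The amplitudes of $x(1)$ have moduli $r$ and $\sqrt{1-r^2}$. For $r>0$, the phase of the first amplitude is $\mu\lambda-\arg(\cos\lambda+i\mu\sin\lambda)$. It is continuous in $\mu$ and equals $\mp\theta/2$ at $\mu=\pm r$, so it equals $\varphi_j$ for some $\mu$. We choose $\chi$ so that the second amplitude also has phase $\varphi_j$. For $r=0$ we take $\mu=0$ and $\chi=\varphi_j$. In both cases we obtain a curve $x_j$ from $\ket0$ to $e^{i\varphi_j}\ket{\nu'}$, where $\ket{\nu'}=r\ket0+\sqrt{1-r^2}\ket1$.

If Eq.~\eqref{eq:gatetime} holds, $V(t)=\sum_jx_j(t/T)\otimes\Pi_j$ satisfies Eq.~\eqref{eq:horizontal}. It connects $V(0)=\ket0\otimes1$ to $V(T)=\ket{\nu'}\otimes U$, as required.

\emph{Necessity.} Suppose that $\mathcal E_T=U(\cdot)U^\dagger$. All Kraus operators of a unitary channel are proportional to $U$. Hence $N(T,0)\ket\nu\ket\psi=\ket{\nu''}U\ket\psi$ for all $\psi$, with a fixed vector $\nu''\neq0$.

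If no closed half circle contains the spectrum of $U$, then zero lies in its convex hull, and $\bra\psi U\ket\psi=0$ for some unit vector $\psi$. The normalized curve $N(t,0)\ket\nu\ket\psi$ then joins orthogonal vectors. By (i), $\gamma T/4\geq\pi/2$, which is Eq.~\eqref{eq:gatetime} for $\theta=\pi$.

Otherwise $U$ has eigenvectors $\psi_a$ and $\psi_b$ whose eigenvalues have the ratio $e^{i\theta}$. Let $W$ be a unitary on $S_2$ with $W\psi_b=\psi_a$. The normalized curves $N(t,0)\ket\nu\ket{\psi_a}$ and $WN(t,0)\ket\nu\ket{\psi_b}$ start at the same vector, and their endpoints differ by the factor $e^{i\theta}$. Running one backwards and then the other forwards gives a horizontal curve $x$ on $[0,1]$ with $x(1)=e^{i\theta}x(0)$ and speed at most $\gamma T/2$.

The claim now follows from the isoholonomic inequality \cite{Montgomery,HS}, whose short proof we include. Expand $x(s)=\sum_nx_ne^{ik_ns}$ with $k_n=\theta+2\pi n$, and let $p_n=\Vert x_n\Vert^2$. Then $\sum_np_n=1$, and horizontality gives $\sum_np_nk_n=0$. Averaging the inequality $(k_n-\theta)(k_n-\theta+2\pi)\geq0$ with the weights $p_n$ yields
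\begin{align}
\Big(\frac{\gamma T}2\Big)^2\geq\int_0^1\Vert\dot x\Vert^2ds=\sum_np_nk_n^2\geq\theta(2\pi-\theta).
\end{align}

\section{Derivation of the optimal error for driven processes}
\label{app:driven}

\emph{Upper bound.} Since $\Vert[H,\cdot]\Vert_\diamond\leq\Delta$, Taylor's theorem shows that a random time $u$ with mean $t$ satisfies
\begin{align}
\label{eq:taylor}
\Vert\mathbb E\,\mathcal U_u-\mathcal U_t\Vert_\diamond\leq\tfrac12\Delta^2\,\mathbb E(u-t)^2 .
\end{align}
Let $S_1$ have levels $0,\dots,J$ and start in $\ket0$. Put $h=T/J$, $u_0=0$, and $u_n=nh+1/\gamma$ for $n\geq1$. For $(n-1)h\leq t<nh$ we use the jump operators
\begin{align}
L_j=\sqrt\gamma\,\ket n\bra j\otimes e^{-iH(u_n-u_j)},\qquad j=0,\dots,J .
\end{align}
Here $G=\gamma$, so the jumps form a Poisson process. Whenever $S_1$ is in level $j$, system $S_2$ has undergone $\mathcal U_{u_j}$. Up to a shift of at most $h$, this effective time is $u=s+1/\gamma$ if the last jump occurred at time $s$, and $u=0$ if there was no jump.

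The age $t-s$ has density $\gamma e^{-\gamma(t-s)}$ on $[0,t]$, and no jump occurs with probability $e^{-\gamma t}$. Integration gives $\mathbb Eu=t$ and $\mathbb E(u-t)^2=(1-e^{-\gamma t})/\gamma^2$. Thus $\epsilon(t)\leq\Delta^2/2\gamma^2+\Delta h$, and we let $J\to\infty$.

\emph{Lower bound.} Fix a process and let $\epsilon=\sup_{t\leq T}\epsilon(t)$. Let $\ket\pm$ be eigenvectors of $H$ for its largest and smallest eigenvalue, and let $W$ be a unitary on $S_2$ with $W\ket+=\ket-$. The function
\begin{align}
\label{eq:q}
q(t)=e^{i\Delta t}\tr\big[W\mathcal E_t(\ket+\bra-)\big]
\end{align}
equals one for the target evolution, so $|q(t)-1|\leq\epsilon$. We use units with $\gamma=1$ and assume $\Delta^2\leq1/5$, since otherwise there is nothing to prove.

We first split the propagator $\Lambda_t$ of Eq.~\eqref{eq:master} according to the time of the last jump,
\begin{align}
\Lambda_t(X)=N(t,0)XN^\dagger(t,0)+\int_0^tds\,N(t,s)\Big[\sum_kL_k(s)\Lambda_s(X)L_k^\dagger(s)\Big]N^\dagger(t,s).
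\end{align}
Apply this to $X_{\alpha\alpha'}=\ket\nu\bra\nu\otimes\ket\alpha\bra{\alpha'}$ with $\alpha,\alpha'=\pm$. For each $s$, complete positivity implies that the four operators in square brackets form a positive block matrix. They are therefore partial traces of $\ket{\phi_\alpha}\bra{\phi_{\alpha'}}$ for two vectors $\phi_\pm$ in an enlarged space. The first term has the same form, with $s=0$ and $\phi_\pm=\ket\nu\ket\pm$.

We call each such term a branch and define, for $t\geq s$,
\begin{align}
a=N(t,s)\phi_-,\qquad b=WN(t,s)\phi_+,\qquad w=\Vert a\Vert\Vert b\Vert,\qquad x+iy=e^{i\Delta t}\langle\hat a|\hat b\rangle .
\end{align}
The numbers $w$, $x$ and $y$ do not depend on the choice of purification. Branches with $w=0$ have $w=0$ at all times and can be omitted.

Write $\langle\cdot\rangle_t$ for the first term plus the integral over $s\in[0,t]$. Trace preservation and the Cauchy--Schwarz inequality give $\langle w\rangle_t\leq1$. Also $\langle wx\rangle_t=\operatorname{Re}q(t)\geq1-\epsilon$. Hence
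\begin{align}
\label{eq:averages}
\langle w\rangle_t\geq1-\epsilon,\qquad\langle w(1-x)\rangle_t\leq\epsilon .
\end{align}

We now follow a single branch. Fact (i) applies to $a$, and to $b$ with $WGW^\dagger$ in place of $G$. Let $p\in[0,1]$ be the mean of the two resulting values $p_a$ and $p_b$. By concavity the two speeds add up to at most $\sqrt{p(1-p)}$, so Eq.~\eqref{eq:overlap} gives
\begin{align}
\dot w=-pw,\qquad\dot y=\Delta x+\xi,\qquad|\xi|\leq\sqrt{p(1-p)}\sqrt{1-x^2-y^2}.
\end{align}
Consider the function $f=\frac12(y+\Delta)^2$. The inequality of arithmetic and geometric means gives
\begin{align}
|(y+\Delta)\xi|\leq(1-p)f+\tfrac12(1-x^2-y^2).
\end{align}
The jump rate $p$ then drops out of the following estimate:
\begin{align}
\frac1w\frac{d(wf)}{dt}&=-pf+(y+\Delta)(\Delta x+\xi)\nonumber\\
&\geq-f+\Delta x(y+\Delta)-\tfrac12(1-x^2-y^2)\nonumber\\
&=\tfrac12\Delta^2-(1-x)+\tfrac12(1-x)^2-\Delta(y+\Delta)(1-x)\nonumber\\
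&\geq\tfrac12\Delta^2-(1-x)-\Delta^2f .
\end{align}
Since $0\leq f\leq y^2+\Delta^2\leq2(1-x)+\Delta^2$, we conclude that
\begin{align}
\frac{d(wf)}{dt}\geq\Big(\frac{\Delta^2}2-\Delta^4\Big)w-(1+2\Delta^2)\,w(1-x).
\end{align}

Finally, we integrate from $t=s$ to $t=T$, discard the nonnegative initial value of $wf$, and sum over branches. With Eq.~\eqref{eq:averages} this gives
\begin{align}
2\epsilon+\Delta^2\geq\langle wf\rangle_T\geq T\Big[\Big(\frac{\Delta^2}2-\Delta^4\Big)(1-\epsilon)-(1+2\Delta^2)\epsilon\Big].
\end{align}
Solving for $\epsilon$,
\begin{align}
\epsilon\geq\frac{\Delta^2}2\,\frac{1-2\Delta^2-2/T}{1+\frac52\Delta^2+2/T}\geq\frac{\Delta^2}2\Big(1-5\Delta^2-\frac4T\Big).
\end{align}
Restoring $\gamma$ yields Eq.~\eqref{eq:optimal}.

\section{Derivation of the optimal error for undriven processes}
\label{app:undriven}

For the upper bound we take $L=\sqrt\gamma\,e^{-iH/\gamma}$, an example from Ref.~\cite{SF}. The effective time is the number of jumps divided by $\gamma$. It has mean $t$ and variance $t/\gamma$, and Eq.~\eqref{eq:taylor} applies.

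For the lower bound we adapt the channel extension method of quantum metrology \cite{FI,DM}, with the elapsed time as the parameter. Let $n>\gamma T$ and $h=t/n$, and introduce the isometry
\begin{align}
v=\sqrt{1-hG}\otimes\ket0+\sqrt h\sum_{k\geq1}L_k\otimes\ket k .
\end{align}
It satisfies
\begin{align}
v^\dagger\partial_hv=0,\qquad(\partial_hv)^\dagger\partial_hv=\frac{G}{4h(1-hG)} .
\end{align}
Let $Y_t$ be the $n$-fold concatenation of $v$, with a fresh register in each step. Its time derivative is $1/n$ times a sum of $n$ terms, each with one factor $\partial_hv$. Contracting from the last step and using $v^\dagger\partial_hv=0$ shows that these terms are orthogonal to $Y_t$ and to each other. Thus
\begin{align}
Y_t^\dagger\dot Y_t=0,\qquad\Vert\dot Y_t\Vert^2\leq\frac{\gamma}{4t(1-\gamma t/n)} .
\end{align}

The curves $Y_t\ket\nu\ket-$ and $WY_t\ket\nu\ket+$ are therefore horizontal. As $n\to\infty$ their overlap converges to $\tilde q=e^{-i\Delta t}q$, with $q$ from Eq.~\eqref{eq:q}. We pass to the limit in the integrated form of Eq.~\eqref{eq:overlap} and use $|q|\geq1-\epsilon$, where again $\epsilon=\sup_{t\leq T}\epsilon(t)$. This gives
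\begin{align}
|\dot{\tilde q}|\leq\sqrt{\frac\gamma t}\sqrt{1-|q|^2}\leq\sqrt{\frac{2\epsilon\gamma}t},\qquad\text{and hence}\qquad
\operatorname{Im}\dot q\geq\Delta(1-\epsilon)-\sqrt{\frac{2\epsilon\gamma}t}.
\end{align}

Put $\epsilon_0=T\Delta^2/2\gamma$ and $\zeta=\sqrt{\Delta/\gamma}$. We may assume $\epsilon\leq\epsilon_0$ and $3\zeta+2\epsilon_0<1$, since the claim is otherwise trivial. Integrate the last inequality over $[(1-\zeta)T,T]$, use $|\operatorname{Im}q|\leq\epsilon$, and divide by $\zeta T\Delta$. The result is
\begin{align}
\zeta=\frac{2\epsilon_0}{\zeta T\Delta}\geq1-\epsilon_0-\sqrt{\frac{\epsilon}{(1-\zeta)\epsilon_0}} .
\end{align}
It follows that $\epsilon\geq\epsilon_0(1-\zeta)(1-\zeta-\epsilon_0)^2\geq\epsilon_0(1-3\zeta-2\epsilon_0)$, which is Eq.~\eqref{eq:undriven}.

\end{document}
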